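\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ov}{\overline}

\title{Rank 2 Webs and Reachability of Rigid Modules}
\author{Claude}
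\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cluster variables on the Grassmannian $\Gr(k,n)$ correspond to the reachable rigid indecomposable modules of Jensen--King--Su. We classify the rigid indecomposable modules of rank $2$, and so prove the conjecture of Le and Y{\i}ld{\i}r{\i}m that their webs are all the rank $2$ cluster variables. We then prove, for all $k$ and $n$, that every rigid module of rank at most $4$ is reachable. In arbitrary rank we prove reachability under a condition on the weights, and we show that every rigid indecomposable module becomes reachable after a dilation.
\end{abstract}

\maketitle

\section{Introduction}

Scott~\cite{S} showed that the homogeneous coordinate ring of $\Gr(k,n)$ is a cluster algebra. For most $k$ and $n$ it has infinitely many cluster variables, and they are defined only by a recursion. One would like to recognize them directly. It is natural to proceed by their degree in the Pl\"ucker coordinates, which we call the \emph{rank}.

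Geiss--Leclerc--Schr\"oer~\cite{GLS1} and Jensen--King--Su~\cite{JKS} turned this into a question about modules. Every cluster variable comes from a rigid indecomposable module of the same rank. The modules which occur in this way are called \emph{reachable}. Rigidity is a matter of linear algebra, whereas reachability asks for a sequence of mutations. The \emph{reachability conjecture} predicts that every rigid module is reachable; see \cite[\S1.4]{GLS3} and \cite[\S6]{LY}.

Rank $1$ is settled in~\cite{JKS}. In rank $2$, Baur, Bogdanic and Garcia Elsener~\cite{BBE} treated $\Gr(3,9)$ and $\Gr(4,8)$. With Li they gave a lower bound for the number of rigid indecomposable modules in general, which they expected to be exact~\cite{BBEL}. The indecomposable rank $2$ modules that are determined by their profiles were found in~\cite{BBL}. Le and Y{\i}ld{\i}r{\i}m~\cite{LY} proved that the modules counted in \cite{BBEL} are reachable, and that their cluster variables form an explicit family of webs. They conjectured that there are no other cluster variables of rank $2$, in line with the conjectures of Fomin--Pylyavskyy~\cite{FP} and with Fraser's web basis~\cite{F}. For cluster variables of higher rank with $k=3,4$, see \cite{BCG,ZTZ}.

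Here we prove the conjecture of \cite{LY} and the count of \cite{BBEL}, and we extend the reachability theorem of \cite{LY} in three directions. First, every rigid module of rank at most $4$ is reachable. Second, a rigid module of any rank $r$ is reachable if at most four of its weights lie outside $\{0,1,r-1,r\}$. This covers all rigid modules whose multidegree is that of a multilinear function. Third, every rigid indecomposable module is reachable after \emph{dilation}, an operation which subdivides each step of the module into $\nu$ steps, as soon as $\nu\ge 3r^4$. We have not been able to remove the dilation, so the reachability conjecture itself is not proved here in rank $5$ and above.

We regard a module as a closed polygon in an affine building, a point of view that was applied to webs in~\cite{FKK}. Instead of writing down mutation sequences, we use Cao's theorem~\cite{C} that Bongartz completion respects mutation; it is also used to prove reachability in~\cite{Fei}. The result on dilation rests on a description of the rigid indecomposable modules of rank $r$ by closed curves on a cylinder with exactly $r^2-1$ crossings.

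The paper is arranged as follows. Sections~\ref{sec:webs} and~\ref{sec:modules} recall the webs and the modules, and give a numerical test for rigidity. Section~\ref{sec:wm} recalls how they are matched and states the main theorem (Theorem~\ref{main}). Section~\ref{sec:stretch} develops operations that preserve reachability. In Section~\ref{sec:small} we use them for modules of small rank or small weights. Section~\ref{sec:diagrams} introduces the curves and completes the proof.

\section{Webs of Rank $2$}\label{sec:webs}

Fix $0<k<n$ and place $1,\dots,n$ on the boundary of a disc. Let $R,S,T,V$ be disjoint sets of boundary vertices, where $R,S,T$ lie in three successive arcs. Suppose that
\[
|R|=\alpha+\beta,\qquad |S|=\beta+\gamma,\qquad |T|=\gamma+\alpha,\qquad \alpha+\beta+\gamma+|V|=k
\]
for positive integers $\alpha,\beta,\gamma$. The web $W(R,S,T,V)$ of \cite[\S2]{LY} has one interior black vertex with three white neighbours. These are joined to the elements of $R$, $S$ and $T$ respectively, and each element of $V$ is joined to two of them. The web defines a function of degree $2$ on $\Gr(k,n)$. Let $\mathcal W$ be the set of these webs, with $(R,S,T)$ taken up to cyclic permutation.

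Put $m=\alpha+\beta+\gamma$. Cutting $R,S,T$ after their first $\alpha,\beta,\gamma$ elements divides the $2m$ points of $R\cup S\cup T$ into three nonempty arcs of even size. There are $2\binom m3$ such divisions, and each arises once. Hence, as in \cite[Remark~3.3]{LY}, the size of $\mathcal W$ is
\[
N_{k,n}=\sum_{m=3}^{k}2\binom m3\binom n{2m}\binom{n-2m}{k-m}.
\]

\begin{conjecture}[{\cite[Conjecture~2.2]{LY}}]\label{conj}
Every cluster variable of rank $2$ on $\Gr(k,n)$ belongs to $\mathcal W$.
\end{conjecture}

\section{JKS Modules}\label{sec:modules}

Let $Z=\C[[t]]$ and $K=\C((t))$. The algebra $\A=\A_{k,n}$ is the complete path algebra with vertices $\mathbb Z/n$ and arrows $x_i\colon i-1\to i$ and $y_i\colon i\to i-1$, subject to $xy=yx$ and $x^k=y^{n-k}$. Its centre is $Z$, with $t=xy$. Unless we say otherwise, a \emph{module} is an object of $\CM(\A)$, that is, a finitely generated $\A$-module which is free over $Z$.

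We regard the maps $y_i$ as inclusions. A module of \emph{rank} $r$ is then a sequence of $Z$-lattices $M_i\subset K^r$, for $i\in\mathbb Z$, with
\[
M_{i-1}\supseteq M_i\supseteq tM_{i-1},\qquad M_{i+n}=t^kM_i .
\]
The arrow $x_i$ acts as $t$, and morphisms are the $K$-linear maps that respect the lattices. The \emph{weight} of the $i$th step is $a_i=\dim M_{i-1}/M_i$. Thus $0\le a_i\le r$ and $a_1+\dots+a_n=rk$.

A module is \emph{rigid} if $\Ext^1(M,M)=0$. We use the following known facts.

\begin{enumerate}[(F1)]
\item The category $\CM(\A)$ is Frobenius and Krull--Schmidt. Its stable category $\mathcal C$ is Hom-finite and $2$-Calabi--Yau \cite[\S\S3--4]{JKS}. In particular, the vanishing of $\Ext^1(M,N)$ is symmetric in $M$ and $N$.
\item Modules of rank $1$ correspond to $k$-subsets of $\{1,\dots,n\}$. Every rigid sum of them extends to a cluster-tilting object with $k(n-k)+1$ summands of rank $1$, and all these \emph{Pl\"ucker} objects are connected by mutation \cite[\S5]{JKS}, \cite{OPS}. An object is \emph{reachable} if it lies in $\add\bT$ for a cluster-tilting object $\bT$ in this mutation class.
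\item The cluster character is a bijection from reachable indecomposable modules to cluster variables, frozen ones included. It takes rank to degree \cite[\S9]{JKS}.
\item The shift $[1]$ of $\mathcal C$ and its inverse $\Omega$ preserve reachability. Indeed, up to duality $\mathcal C$ is the stable category of one of the categories $\mathcal C_w$ of \cite{GLS2}, with a Pl\"ucker object as its standard cluster-tilting object. That object is connected to its shift by mutations \cite[\S13]{GLS2}; see also \cite[\S1.3]{GLS3}.
\end{enumerate}

For a cluster variable, $a_i$ is its degree in the $i$th column of a $k\times n$ matrix, because this holds in rank $1$ and weights are additive on exchange sequences.

Write $\ov M=M/tM$. This finite-dimensional representation detects rigidity.

\begin{lemma}\label{test}
Let $M$ and $N$ have ranks $r$ and $r'$. Then $\dim\Hom(\ov M,\ov N)\ge rr'$, with equality if and only if $\Ext^1(M,N)=0$. If $M$ is rigid, then $\End(\ov M)=\End(M)/t\End(M)$.
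\end{lemma}

\begin{proof}
Multiplication by $t$ on $N$ gives the exact sequence
\[
0\to\Hom(M,N)/t\Hom(M,N)\to\Hom(\ov M,\ov N)\to\Ext^1(M,N)\xrightarrow{\,t\,}\Ext^1(M,N).
\]
The $Z$-module $\Hom(M,N)$ is free of rank $rr'$. Since $\Ext^1(M,N)$ has finite length, $t$ is injective on it only if it vanishes.
\end{proof}

Given the neighbours of $M_i$, the smallest and largest lattices that could replace it are
\[
M_i^-=tM_{i-1}+M_{i+1},\qquad M_i^+=M_{i-1}\cap t^{-1}M_{i+1}.
\]
Put $\tau_i=\dim M_i/M_i^-$ and $\sigma_i=\dim M_i^+/M_i$. Multiplication by $t$ identifies $M_{i-1}/M_i^+$ with $M_i^-/M_{i+1}$, so
\begin{equation}\label{eq:balance}
a_i-\sigma_i=a_{i+1}-\tau_i\ge0 .
\end{equation}

\begin{lemma}\label{corners}
A rigid module of rank $r\ge1$ satisfies $\sum_{i=1}^n\tau_i\sigma_i\le r^2-1$.
\end{lemma}

\begin{proof}
At vertex $i$, the top of $\ov M$ is $M_i/M_i^-$ and its socle is $tM_i^+/tM_i$. So the maps from the top to the socle form a subspace of $\End(\ov M)$ of dimension $\sum\tau_i\sigma_i$. It does not contain the identity, as $tM_i^+\subseteq M_i^-$. Now apply Lemma~\ref{test}.
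\end{proof}

\section{Webs and Modules}\label{sec:wm}

Homothety classes of lattices in $K^2$ are the vertices of the Bruhat--Tits tree, whose ends are the lines in $K^2$ \cite[Ch.~II]{Se}. A module of rank $2$ gives a closed walk in this tree. The walk moves along an edge at each step of weight $1$, and pauses at the steps of weight $0$ or $2$. Up to isomorphism, the module is determined by its weights and the $\GL_2(K)$-orbit of its walk.

Let $W=W(R,S,T,V)\in\mathcal W$, and choose distinct lines $\ell_1,\ell_2,\ell_3\subset\C^2$. The lattices $Z\ell_j+t^hZ^2$, for $h\ge0$, form three rays from the vertex $Z^2$. Cut them to lengths $\alpha,\beta,\gamma$ to obtain a tripod. Let $\Psi(W)$ be the module with weights $1$ on $R\cup S\cup T$, $2$ on $V$ and $0$ elsewhere, whose walk goes from the first tip to the second during $R$, on to the third during $S$, and back to the first during $T$.

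This is the module $\Psi(W)$ of \cite[Lemma~3.2 and \S4]{LY}: the excursions into the three legs are the three boxes of its profile, and they carry the lines $\ell_j$.

\begin{theorem}[{\cite[Theorem~4.3]{LY}}]\label{LY}
For $W\in\mathcal W$, the module $\Psi(W)$ is indecomposable and reachable, and its cluster character is $W$.
\end{theorem}

We need one more operation before stating our result.

\begin{definition}
Let $\nu\ge1$. Adjoin $s$ with $s^\nu=t$, and put $M'_i=M_i\otimes_Z\C[[s]]$. The \emph{dilation} $\Phi_\nu M$ is the $\A_{\nu k,\nu n}$-module, with $s$ in the role of $t$, given by
\[
(\Phi_\nu M)_{\nu(i-1)+j}=s^jM'_{i-1}+M'_i\qquad(0\le j\le\nu).
\]
\end{definition}

Dilation preserves the rank and repeats each weight $\nu$ times. For example, $\Phi_\nu\Psi(W)$ corresponds to the web obtained from $W$ by replacing each boundary vertex with $\nu$ consecutive ones.

\begin{theorem}\label{main}
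Let $0<k<n$, and let $M\in\CM(\A_{k,n})$ be rigid of rank $r$.
\begin{enumerate}[\rm(1)]
\item If $r=2$ and $M$ is indecomposable, then $M\cong\Psi(W)$ for a unique $W\in\mathcal W$. Hence Conjecture~\ref{conj} holds, and $N_{k,n}$ is both the number of rank $2$ cluster variables and the number of rigid indecomposable modules of rank $2$.
\item If $r\le4$, then $M$ is reachable. Hence the cluster character is a bijection between all rigid indecomposable modules of rank at most $4$ and the cluster variables of rank at most $4$.
\item If at most four of the weights $a_1,\dots,a_n$ lie outside $\{0,1,r-1,r\}$, then $M$ is reachable.
\item If $M$ is indecomposable, then $\Phi_\nu M$ is indecomposable and reachable for every $\nu\ge3r^4$.
\end{enumerate}
\end{theorem}

Parts (1)--(3) are the subject of Section~\ref{sec:small}, and part (4) that of Section~\ref{sec:diagrams}.

\section{Stretching and Trimming}\label{sec:stretch}

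Let $U\in\mathcal C$ be rigid and let $\bT$ be cluster-tilting. Complete a minimal left $\add U[1]$-approximation of $\bT$ to a triangle
\[
U'\to\bT_U\to\bT\to U'[1],\qquad U'\in\add U.
\]
We call $U\oplus\bT_U$, with repeated summands deleted, the \emph{completion} of $U$ along $\bT$. It equals $\bT$ when $U\in\add\bT$.

\begin{theorem}[{\cite[\S4]{C}}]\label{cao}
The completion is cluster-tilting. If $\bT$ and $\bT'$ differ by one mutation, then the completions of $U$ along them are equal or differ by one mutation.
\end{theorem}

We use it mostly in the following form.

\begin{lemma}\label{triangle}
Let $X\to E\to Y\to X[1]$ be a triangle in $\mathcal C$ with $X$ and $Y$ reachable. If $\Ext^1(E,X)=0$ or $\Ext^1(Y,E)=0$, then $E$ is reachable. In particular, a rigid module is reachable if its indecomposable summands are.
\end{lemma}

\begin{proof}
Suppose $\Ext^1(E,X)=0$. Then $Y\to X[1]$ is a left $\add X[1]$-approximation. Choose reachable cluster-tilting objects with $Y\in\add\bT$ and $X\in\add\bT'$. Any approximation is the sum of a minimal one and a zero map, so $E\in\add(X\oplus\bT_X)$. By Theorem~\ref{cao}, the completion of $X$ along $\bT$ is connected by mutations to its completion along $\bT'$, which is $\bT'$. So $E$ is reachable. The second case is the first in the opposite category. For the last statement, use split triangles.
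\end{proof}

The \emph{stretching} functors of \cite{BBEL,LY} insert a step at which $y$ is the identity, or one at which $x$ is the identity. The new weight is $0$ or $r$, and $(k,n)$ becomes $(k,n+1)$ or $(k+1,n+1)$. These functors are exact and fully faithful. We also use \emph{rotation} of the indices, and the \emph{duality} $(M^\vee)_i=t^i\Hom_Z(M_i,Z)$. Duality replaces $k$ by $n-k$ and $a_i$ by $r-a_i$, and it exchanges $\tau_i$ with $\sigma_i$.

That stretching preserves reachability is \cite[Lemma~5.8]{LY}. We also need the converse.

\begin{lemma}\label{stretch}
Let $\Theta$ be a stretching, a rotation or the duality. Then $\Theta M$ is rigid if and only if $M$ is rigid, and reachable if and only if $M$ is reachable.
\end{lemma}

\begin{proof}
Rotation and duality are exact (anti-)equivalences that preserve rank, so they preserve Pl\"ucker objects and mutation. Let $\Theta$ be a stretching, with target $\CM(\A')$. It does not change $\End(\ov M)$, so the claim on rigidity follows from Lemma~\ref{test}.

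For a cluster-tilting module $\bT$, let $\widetilde\bT$ be $\Theta\bT\oplus\A'$ with repeated summands deleted. If $\bT_0$ is a Pl\"ucker object, then so is $\widetilde\bT_0$. Indeed, it is rigid, and the indecomposable projectives outside the image of $\Theta$ supply the missing $k$, respectively $n-k$, summands.

Suppose that $\widetilde\bT$ is cluster-tilting, and that mutation of $\bT$ exchanges $X$ for $X'$. Then $\Theta X'$ is rigid and indecomposable, and it has extensions with $\Theta X$ but with no other summand of $\widetilde\bT$. An almost complete cluster-tilting object has exactly two complements~\cite{IY}, so mutation of $\widetilde\bT$ exchanges $\Theta X$ for $\Theta X'$. Thus the objects $\widetilde\bT$ with $\bT$ reachable are exactly those obtained from $\widetilde\bT_0$ by mutations that keep $\Theta\A$. In particular, $\Theta$ preserves reachability.

Conversely, let $\Theta M$ be reachable. By Lemma~\ref{triangle}, the rigid module $\Theta(M\oplus\A)$ lies in $\add\bT'$ for a reachable $\bT'$. Take a mutation sequence from $\widetilde\bT_0$ to $\bT'$, and complete $\Theta\A$ along each of its terms. By Theorem~\ref{cao} we get a sequence with the same ends that keeps $\Theta\A$. Hence $\bT'=\widetilde\bT$ with $\bT$ reachable. Each indecomposable summand of $M$ therefore lies in $\add\bT$ or has rank $1$, and $M$ is reachable.
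\end{proof}

\begin{definition}
The \emph{trimmed} modules $\partial_i^-M$ and $\partial_i^+M$ are obtained from $M$ by replacing $M_i$ with $M_i^-$ and $M_i^+$ respectively, and likewise at the indices congruent to $i$.
\end{definition}

These operations, and the fact that they preserve rigidity, are familiar for preprojective algebras \cite[\S5]{GLS1}, \cite{BK}. The point of the next lemma is its last statement.

\begin{lemma}\label{trim}
Let $M$ be rigid.
\begin{enumerate}[\rm(a)]
\item Both $\partial_i^-M$ and $\partial_i^+M$ are rigid, and if one is reachable then so is the other.
\item If $M$ is reachable, then they are reachable.
\item If they are reachable and $\min(\tau_i,\sigma_i)\le1$, then $M$ is reachable.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N=\partial_i^-M$ and $\tau=\tau_i$. Let $\Sigma$ be the simple representation at $i$, with projective cover $P$, and let $X=\operatorname{rad}P$. The module $X$ has rank $1$, so $X$ and $X[1]$ are reachable. Since $M/N\cong\Sigma^\tau$, there is an exact sequence $0\to X^\tau\to N\oplus P^\tau\to M\to0$, and so a triangle
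\begin{equation}\label{eq:triangle}
X^\tau\to N\to M\to X[1]^\tau .
\end{equation}

By construction $\Hom(N,\Sigma)=0$. As $\Ext^1(N,P)=0$, we get $\Ext^1(N,X)=0$. By (F1), $\Ext^2(\Sigma,N)=\Ext^1(X,N)=0$. So in
\[
\Ext^1(M,N)\to\Ext^1(N,N)\to\Ext^1(N,M)
\]
the first map is onto and the second is injective. The composite factors through $\Ext^1(M,M)=0$, so $N$ is rigid. If $M$ is reachable, then so is $N$, by Lemma~\ref{triangle} applied to \eqref{eq:triangle}. With duality this proves rigidity in (a), and (b).

Now let $N$ be reachable, and consider the rotated triangle $N\to M\to X[1]^\tau\to N[1]$. We check the hypothesis of Lemma~\ref{triangle} in two cases.

Suppose $\sigma_i=0$. A morphism $X\to M$, extended $K$-linearly, sends the generator of $P$ into $M_i^+=M_i$. So it factors through $P$. Hence $\Ext^1(X[1],M)=\Hom_{\mathcal C}(X,M)=0$, and $M$ is reachable. This applies to the module $\partial_i^+M$, for any rigid $M$, since it has $\sigma_i=0$ and $\partial_i^-\partial_i^+M=\partial_i^-M$. With duality, this finishes (a).

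Suppose $\tau\le1$. Then $\Hom(M,M)\to\Hom(M,M/N)$ is onto, because the target is spanned by the projection. So $\Ext^1(M,N)$ embeds in $\Ext^1(M,M)=0$, and $M$ is reachable. The case $\sigma_i\le1$ is dual.
\end{proof}

By \eqref{eq:balance}, the weights $(a_i,a_{i+1})$ become $(a_i+\tau_i,a_{i+1}-\tau_i)$ in $\partial_i^-M$, and the same pair in reverse order in $\partial_i^+M$. Hence the nonnegative integer $\delta(M)=\sum_{i=1}^n a_i(r-a_i)$ satisfies
\begin{equation}\label{eq:delta}
\delta(\partial_i^\pm M)=\delta(M)-2\tau_i\sigma_i .
\end{equation}
If $\tau_i\sigma_i=0$, then $M$ is one of the two trimmed modules, and we call the other its \emph{flip} at $i$. A flip exchanges $a_i$ and $a_{i+1}$. By Lemma~\ref{trim}(a), it preserves rigidity and reachability in both directions.

\section{Rigid modules as cluster variables}\label{sec:small}

If every weight of $M$ is $0$ or $r$, then $M$ is a power of a rank $1$ module. Otherwise we may delete the steps of weight $0$ or $r$. This leaves a module for a smaller pair $0<k'<n'$, from which $M$ is recovered by stretching. By Lemma~\ref{stretch}, we may therefore assume when convenient that $0<a_i<r$ for all $i$.

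\begin{proposition}\label{ranktwo}
A rigid indecomposable module of rank $2$ is isomorphic to $\Psi(W)$ for a unique $W\in\mathcal W$.
\end{proposition}

\begin{proof}
We may assume that all weights are $1$. Then $\tau_i=\sigma_i=1$ if $M_{i+1}=tM_{i-1}$, that is, if the walk turns back at $i$. Otherwise $\tau_i=\sigma_i=0$. By Lemma~\ref{corners}, the walk turns back at most three times. Between these times it follows geodesics, and a closed walk in a tree must turn back at least twice.

If it turns back twice, it runs along one segment and returns. By the elementary divisor theorem, all lattices on a segment are diagonal in one basis of $K^2$. The module is then decomposable.

So the walk consists of three geodesics joining three vertices. Their union is a tripod, whose legs have positive length because the walk turns back at each of the three vertices. Extend the legs to three distinct ends. The group $\GL_2(K)$ is transitive on ordered triples of distinct lines in $K^2$, so we may take the tripod to be the one in Section~\ref{sec:wm}. Thus the module is some $\Psi(W)$. The weights and the turning points determine $W$.
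\end{proof}

\begin{lemma}\label{travel}
Suppose that $0<a_i<r$ for all $i$, and that some weight is $1$ or $r-1$. Then a sequence of flips leads to a module with $\min(\tau_j,\sigma_j)=1$ for some $j$.
\end{lemma}

\begin{proof}
By duality and rotation, assume $a_1=1$. By \eqref{eq:balance}, either $\sigma_1=1$ and $\tau_1=a_2\ge1$, or $\sigma_1=0$. In the first case we are done. In the second, $\partial_1^-$ is a flip, and it moves the weight $1$ to the second step. We repeat the argument there.

Suppose this continues through the vertices $1,\dots,n-1$. The new lattices are
\[
M'_j=tM'_{j-1}+M_{j+1}=t^jM_0+M_{j+1},\qquad M_0'=M_0,
\]
and $\dim M'_j/M_{j+1}=1$. For $j=n-1$ this is impossible, since $t^{n-1}M_0\subseteq t^kM_0=M_n$.
\end{proof}

\begin{proposition}\label{rankfour}
Every rigid module of rank $r\le4$ is reachable.
\end{proposition}

\begin{proof}
We use lexicographic induction on $(r,\delta(M))$, for all $k$ and $n$ at once. We may assume $0<a_i<r$ for all $i$. If flips lead to a module with some $\min(\tau_j,\sigma_j)=1$, then $M$ is reachable by \eqref{eq:delta}, induction and Lemma~\ref{trim}.

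Otherwise, Lemma~\ref{travel} shows that $r=4$ and that all weights are $2$. Then $\tau_i=\sigma_i\in\{0,2\}$ for every $i$. Lemma~\ref{corners} gives $\sum\tau_i^2\le15$, so $\sum\tau_i\le6$. The projective cover of $M$ has rank $\sum\tau_i$, so its kernel $\Omega M$ has rank at most $2$. This kernel is rigid, hence reachable by induction. By (F4), $M$ is reachable.
\end{proof}

The next result holds in all ranks. It may be compared with the theorem of Lapid and M\'inguez~\cite{LM} for regular multisegments, where a similar multiplicity-one hypothesis allows rigidity to be characterized by irreducibility of a square.

\begin{proposition}\label{thin}
A rigid module with at most four weights outside $\{0,1,r-1,r\}$ is reachable.
\end{proposition}

\begin{proof}
Call a step \emph{thin} if its weight lies in $\{0,1,r-1,r\}$. Call a segment $M_p,\dots,M_q$ \emph{straight} if
\[
M_i=t^{i-p}M_p+M_q\qquad(p\le i\le q).
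\]
A single step is straight. We claim that a straight segment can absorb an adjacent thin step, by trimmings with $\min(\tau_i,\sigma_i)\le1$.

To absorb step $q+1$, apply $\partial_q^-,\partial_{q-1}^-,\dots,\partial_{p+1}^-$ in this order. By descending induction on $i$, when we come to vertex $i$ we have
\[
M_i^-=t^{i-p}M_p+M_{q+1},\qquad M_i^+\subseteq t^{i-p}M_p+t^{-1}M_{q+1}.
\]
So $\tau_i\le a_{q+1}$ and $\sigma_i\le r-a_{q+1}$, and the longer segment ends up straight. To absorb step $p$, apply $\partial_p^-,\partial_{p+1}^-,\dots,\partial_{q-1}^-$. Now
\[
M_i^-=t^{i-p+1}M_{p-1}+M_q,\qquad M_i^+\subseteq t^{i-p}M_{p-1}+M_q,
\]
so $\tau_i\le r-a_p$ and $\sigma_i\le a_p$. This proves the claim.

After stretching we may assume $n\ge4$. Mark four steps, including all that are not thin, and number them in cyclic order. Grow straight segments from the first and the third, until they cover every step except the second and the fourth. By Lemma~\ref{trim}, the resulting module $M'$ is rigid, and it suffices to show that $M'$ is reachable.

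Each of the two remaining steps, with its multiples by powers of $t$, is a chain of lattices. Two such chains are diagonal in a common basis, since any two simplices of the affine building lie in an apartment. Every lattice of $M'$ is a sum of members of these chains. So $M'$ is a sum of modules of rank $1$, and Lemma~\ref{triangle} applies.
\end{proof}

\section{Wiring diagrams and Main Result}\label{sec:diagrams}

Trimming alone stops when every pair $(\tau_i,\sigma_i)$ with $\tau_i\sigma_i>0$ has both entries at least $2$. To go further we describe $\ov M$ by a curve, and modify $M$ along that curve.

Let $\epsilon=(\epsilon_j)$ be a word in $0$ and $1$ indexed by $\mathbb Z/rn$. A \emph{band} with word $\epsilon$ is a representation with basis $v_j$, where $v_j$ sits at the vertex $j \bmod n$, and with the following action. If $\epsilon_j=1$, then $xv_{j-1}\in\C^\times v_j$ and $yv_j=0$. If $\epsilon_j=0$, then $yv_j\in\C^\times v_{j-1}$ and $xv_{j-1}=0$.

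We recall how to count maps between bands $B,B'$ with words $\epsilon,\epsilon'$ of length $rn$; compare~\cite{Kr}. For $m\in\mathbb Z/r$, put
\[
\Delta^m_j=\epsilon'_{j+mn}-\epsilon_j,
\]
and let $\varphi_j$ be the coefficient of $v'_{j+mn}$ in the image of $v_j$. The equations for a homomorphism do not mix different $m$. They say that $\varphi_j$ is a fixed nonzero multiple of $\varphi_{j-1}$ if $\Delta_j^m=0$, that $\varphi_{j-1}=0$ if $\Delta_j^m=1$, and that $\varphi_j=0$ if $\Delta_j^m=-1$. Let $h_m$ be the number of times that $1$ is followed by $-1$ among the nonzero entries of the cyclic sequence $\Delta^m$. Then
\begin{equation}\label{eq:hom}
\text{$m$ contributes $h_m$ to $\dim\Hom(B,B')$ if $\Delta^m\ne0$, and at most $1$ if $\Delta^m=0$.}
\end{equation}

A \emph{diagram} is a cyclic word in \emph{crossings} $s_1,\dots,s_{r-1}$ and \emph{dots} $d_0,\dots,d_r$. We draw $r$ horizontal wires around a cylinder, with positions numbered from the top. The letter $s_p$ crosses the wires in positions $p$ and $p+1$. The letter $d_p$ is a dot with exactly $p$ wires above it. The wires join up into closed curves, which the crossings cut into \emph{edges}. The complementary regions are the \emph{faces}. Those at the very top and bottom are \emph{outer}, and the others are \emph{inner}. Along each curve we read a word, writing $1$ when we pass above a dot and $0$ when we pass below one.

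Let $D_p=\operatorname{diag}(t,\dots,t,1,\dots,1)$, with $p$ entries $t$. A \emph{presentation} of $M$ is an identity
\begin{equation}\label{eq:presentation}
D_{a_1}g_1D_{a_2}g_2\cdots D_{a_n}g_n=t^k,\qquad g_i\in\GL_r(Z),
\end{equation}
such that $M_i=D_{a_1}g_1\cdots D_{a_i}Z^r$ in some basis of $K^r$. We read the product cyclically. The columns of $D_{a_1}g_1\cdots D_{a_i}$ are the \emph{incoming} basis of $M_i$, and multiplying by $g_i$ gives the \emph{outgoing} basis.

\begin{definition}
The module $M$ \emph{has diagram} $\bw$ with \emph{precision} $\nu\ge1$ if the dots of $\bw$ are $d_{a_1},\dots,d_{a_n}$, and $M$ has a presentation in which each $g_i$ is congruent modulo $t^\nu$ to a monomial matrix, whose permutation is the product of the crossings between dots $i$ and $i+1$. If no precision is named, it is $1$. A diagram is \emph{tight} if its wires form one closed curve with exactly $r^2-1$ crossings.
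\end{definition}

For example, if $R\cup S\cup T=\{1,\dots,n\}$, then $\Psi(W)$ has the tight diagram $d_1^{|R|}s_1d_1^{|S|}s_1d_1^{|T|}s_1$.

\begin{lemma}\label{count}
\leavevmode
\begin{enumerate}[\rm(a)]
\item A module $M$ has diagram $\bw$ if and only if $\ov M$ is a sum of bands whose words are those read along the curves of $\bw$.
\item If $M$ has a diagram with one curve and $\ell$ crossings, then $\dim\End(\ov M)\le\ell+1$. Equality holds if every inner face contains a dot.
\item Let $M$ and $M'$ have tight diagrams which differ by moving one dot down across one wire and another dot up across one wire. Then $\Ext^1(M,M')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given such a presentation, the incoming and outgoing bases agree in $\ov M_i$, up to scalars, when they are matched along the wires. They exhibit the bands.

Conversely, suppose the bands are given, and consider step $i$. For each wire above the dot, lift its basis vector from $\ov M_{i-1}$ to $M_{i-1}$. For each wire below, lift its basis vector from $\ov M_i$ to $M_i$. These lifts form a basis of $M_{i-1}$, and multiplying the first group by $t$ gives a basis of $M_i$. Both reduce to the band bases up to scalars. Comparing the bases of $M_i$ from steps $i$ and $i+1$ gives $g_i$.

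(b) For $m\ne0$, move two points along the curve, the second $m$ turns ahead of the first. Let $c_m$ count the times at which the second crosses from above the first to below it. Each crossing is counted for exactly one $m$, so $\sum_{m\ne0}c_m=\ell$. The two points have the same average position, so $c_m\ge1$. If $\Delta^m_j=1$ the second point is above the first, and if $\Delta_j^m=-1$ it is below. Hence $h_m\le c_m$. The term $m=0$ contributes $1$, so \eqref{eq:hom} gives the bound.

After the two points cross, they stay on opposite sides of the face that begins there, until that face ends. If it contains a dot, they pass on opposite sides of the dot before they cross again. So $h_m=c_m$ when every inner face contains a dot.

(c) Each dot has moved across at most one wire, and for $m\neq0$ the two points are on different wires. So a nonzero $\Delta_j^m$ determines their order just as in (b), and the terms $m\ne0$ contribute at most $r^2-1$. The sequence $\Delta^0$ has one entry $1$ and one entry $-1$, so $h_0=1$. Now apply Lemma~\ref{test}.
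\end{proof}

\begin{proposition}\label{tight}
A module is rigid and indecomposable if and only if it has a tight diagram.
\end{proposition}

\begin{proof}
Call a word of length $r_0n$ \emph{primitive} if no nontrivial shift by a multiple of $n$ preserves it. For such a word and $J\in\GL_d(\C)$, let $B(\epsilon,J)$ be the band with each line $\C v_j$ replaced by $\C^d$, and with monodromy $J$. The computation behind \eqref{eq:hom} shows that $\dim\End B(\epsilon,J)$ is $d^2\sum_{m\ne0}h_m$ plus the dimension of the centralizer of $J$. Suppose that this centralizer has dimension $d$, and that $B(\epsilon,J)\cong\ov M$ with $M$ rigid. Then Lemma~\ref{test} gives $d+d^2\sum_{m\ne0}h_m=d^2r_0^2$. Therefore
\begin{equation}\label{eq:done}
d=1,\qquad \sum_{m\ne0}h_m=r^2-1.
\end{equation}

Let $M$ have a tight diagram. It is rigid by Lemmas~\ref{test} and~\ref{count}(b). Its word is the $d$th power of a primitive word $\epsilon$, so $\ov M\cong B(\epsilon,J)$, where $J$ is a monomial matrix whose permutation is a $d$-cycle. This matrix has distinct eigenvalues, so $d=1$ by \eqref{eq:done}. A band with a primitive word is indecomposable \cite{GP,BR}, and hence so is $M$.

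Conversely, let $M$ be rigid and indecomposable. By Lemma~\ref{test}, $\End(\ov M)$ is local. So $\ov M$ is an indecomposable nilpotent representation with $xy=yx=0$. By the classification of \cite{GP,BR}, it is a string module or some $B(\epsilon,J)$ with $J$ a Jordan block. In a string module the ranks of the arrows add up to the dimension minus one. In $\ov M$ the ranks of $x_i$ and $y_i$ add up to $r$ for each $i$. So $\ov M\cong B(\epsilon,J)$, and \eqref{eq:done} holds.

At dot $i$, arrange the $r$ indices $j\equiv i\pmod n$ from top to bottom in decreasing lexicographic order of $(\epsilon_j,\epsilon_{j+1},\dots)$. There are no ties, since $\epsilon$ is primitive, and the indices with $\epsilon_j=1$ come first. Put the dot just below these. Join each $j$ to $j+1$ by a wire, using a reduced word between consecutive dots. The wire $j+mn$ then crosses from above the wire $j$ to below it exactly when $\Delta^m_j=1$ and the next nonzero entry of $\Delta^m$ is $-1$. So there are $\sum_{m\ne0}h_m=r^2-1$ crossings. By Lemma~\ref{count}(a), this is a diagram of $M$.
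\end{proof}

We next translate stretching and trimming into moves on diagrams.

\begin{lemma}\label{moves}
Let $M$ have a tight diagram. In each case below there is a rigid module $M'$ with the diagram described, and $M'$ is reachable if and only if $M$ is.
\begin{enumerate}[\rm(a)]
\item Slide dots within their faces, or add dots to the outer faces. Here the precision is preserved.
\item Replace a subword $d_{p-1}s_pd_{p+1}$ by $d_ps_pd_p$.
\item Replace a subword $d_pd_ps_pd_pd_p$ by one of
\[
d_pd_{p-1}s_pd_{p+1}d_p,\qquad d_pd_{p-1}d_{p+1}d_p .
\]
Which of the two occurs depends on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $b\in\GL_r(Z)$ is upper triangular and diagonal modulo $t^\nu$, then so is $D_pbD_p^{-1}$. The same holds for lower triangular $b$ and $D_p^{-1}bD_p$. So we may move such an upper triangular left factor of $g_i$ into $g_{i-1}$, and such a lower triangular right factor into $g_{i+1}$. This changes neither the module, nor its diagram, nor the precision. By Gaussian elimination, we can thus arrange $g_i=1$ if there is no crossing between dots $i$ and $i+1$. If there is just one crossing $s_p$, we can arrange $g_i=C(z)$ with $z\in tZ$. Here $C(z)$ is the identity matrix, except for the block
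$\left(\begin{smallmatrix}0&1\\1&z\end{smallmatrix}\right)$
in rows and columns $p,p+1$.

(a) Adding an outer dot is stretching. Exchanging $d_p$ and $s_q$ for $q\ne p$ does not change the module, because $D_p$ commutes with the permutation matrix of $s_q$. To exchange adjacent dots $d_pd_q$, arrange $g_i=1$ between them. In the outgoing basis of $M_{i-1}$ we then have $M_i^-=D_{\max(p,q)}Z^r$ and $M_i^+=D_{\min(p,q)}Z^r$. So replacing $D_pD_q$ by $D_qD_p$ is a flip.

(b) For $z\in Z$ we have
\begin{equation}\label{eq:move}
D_p\,C(tz)\,D_p=D_{p-1}\,C(z)\,D_{p+1}.
\end{equation}
For the module presented by the left side, $M_i=D_pZ^r$, $M_i^-=D_{p+1}Z^r$ and $M_i^+=D_{p-1}Z^r$. So $\tau_i=\sigma_i=1$, and the right side presents its trimming $\partial_i^+$. Passing from right to left gives $M'$. It is rigid by Proposition~\ref{tight}, and Lemma~\ref{trim} applies.

(c) Use \eqref{eq:move} from left to right. By Lemma~\ref{trim}, it remains only to find the diagram of $M'=\partial_i^+M$. If $z\in tZ$, it is the first one. If $z$ is a unit, write
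\[
\begin{pmatrix}0&1\\1&z\end{pmatrix}
=\begin{pmatrix}1&z^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}-z^{-1}&0\\0&z\end{pmatrix}
\begin{pmatrix}1&0\\z^{-1}&1\end{pmatrix}.
\]
The first factor $u$ commutes with $D_{p-1}$. Since $g_{i-1}$ is diagonal modulo $t$, we can write $g_{i-1}u=u'g'$, where $u'$ is elementary in position $(p,p+1)$ and $g'$ is diagonal modulo $t$. Now $D_pu'D_p^{-1}\equiv1\pmod t$, so $u'$ can be moved past the remaining $D_p$ and absorbed in $g_{i-2}$. The third factor is absorbed on the right in the same way. What is left of $C(z)$ is diagonal, so $M'$ has the second diagram.
\end{proof}

We record the numbers of dots as an element of the free abelian group on the inner faces, in which the outer faces count as zero. For an edge $e$, put
\[
\pi(e)=(\text{the face below }e)-(\text{the face above }e).
\]

\begin{proposition}\label{full}
If $M$ has a tight diagram with at least $3r$ dots in every inner face, then $M$ is reachable.
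\end{proposition}

\begin{proof}
We use induction on $r$. The case $r=1$ is (F2), so let $r\ge2$. If the edge $e'$ follows $e$ along the curve, then
\[
\pi(e')-\pi(e)=\pm(F_{\rm top}+F_{\rm bottom}-F_{\rm left}-F_{\rm right}),
\]
where these are the four faces at the crossing between them. This is the change made by move (b) or (c) of Lemma~\ref{moves}. By move (a), both are available whenever every inner face has at least four dots. Travelling along the curve from any edge $e$ to any edge $e'$, with one move at each crossing, thus adds $\pi(e')-\pi(e)$ to the dot counts, unless a crossing disappears on the way.

Let $e_1,\dots,e_r$ be the edges met by a vertical line, from top to bottom, and let $F_j$ be the face below $e_j$. For $j=1,\dots,r$ in turn, travel from $e_j$ to $e_1$. When the $j$th trip is at the edge $e$, the total change is
\[
(j-1)F_1-F_j+\pi(e).
\]
So every inner face always has at least $3r-2\ge4$ dots. After the last trip the total change is $rF_1$. We repeat this whole procedure until a crossing disappears.

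This must happen. Otherwise we obtain modules with an arbitrarily large number $c$ of dots in $F_1$, and a fixed number $b$ of dots in the other inner faces. Slide the dots of $F_1$ together, and cancel from \eqref{eq:presentation} the scalar matrices of the outer dots. We get $\Pi\,\Pi'=t^\kappa$, where $\Pi$ is a product of $c$ factors $D_1$ separated by matrices that are diagonal modulo $t$, and $\Pi'$ contains the other $b$ dots. The last diagonal entry of $\Pi$ is a unit, while $t^{b-\kappa}\Pi=t^b\Pi'^{-1}$ has entries in $Z$. So $\kappa\le b$. Taking determinants gives $c\le r\kappa\le rb$, a contradiction.

We have arrived at a rigid module $M'$, which is reachable if and only if $M$ is, and whose diagram has lost one crossing. An $r$-cycle times a transposition has two cycles, so this diagram has two curves. Hence $\ov{M'}$ is a sum of two bands. By Lemma~\ref{test} and the lifting of idempotents, $M'=N_1\oplus N_2$, where $\ov N_1$ and $\ov N_2$ are these bands.

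By Lemma~\ref{count}(a), erasing the other curve gives a diagram of $N_j$. Each of its inner faces contains the face that began at the same crossing before the erasure, so it has at least $3r-2$ dots. Since $N_j$ is rigid, Lemma~\ref{test} and the case of equality in Lemma~\ref{count}(b) show that this diagram is tight. The rank of $N_j$ is less than $r$, so $N_j$ is reachable by induction. By Lemma~\ref{triangle}, so is $M'$.
\end{proof}

It remains to bring dots into the empty faces. This is where precision is spent.

\begin{lemma}\label{push}
Let $M$ have a tight diagram with precision $\nu\ge3$. Let $e$ be an edge with an inner face below it, and suppose that the face above $e$ is outer or contains at least two dots. Let $e'$ be an edge of the bottom outer face. Then there are modules $N$ and $N'$ with the following properties.
\begin{enumerate}[\rm(i)]
\item They have diagrams of precision $\nu-1$ with the same wires as $M$, and with dot counts changed by $\pi(e)-\pi(e')$.
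\item If both are reachable, then $M$ is reachable.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{moves}(a), we may assume that two dots lie directly above $e$ and two directly below $e'$. Let $a,b$ and $c,d$ be the indices in $\mathbb Z/rn$ at which $e$ and $e'$ pass these dots, so that $a,b,c,d$ are in cyclic order. Then $\epsilon_a=\epsilon_b=0$ and $\epsilon_c=\epsilon_d=1$.

Index the incoming and outgoing bases of $M_i$ along the wires, by the elements $j\equiv i \pmod n$ of $\mathbb Z/rn$. For $f\colon\mathbb Z/rn\to\{0,1,2\}$, multiply the $j$th vector of both bases by $t^{f(j)}$. The matrix comparing the two new bases is monomial modulo $t^{\nu-\max f+\min f}$. In particular, they span the same lattice $M(f)_i$. At step $j$, the exponent $\epsilon_j$ is replaced by $\epsilon_j+f(j)-f(j-1)$.

Let $f_1$ and $f_2$ be the indicator functions of the cyclic intervals $a\le j<d$ and $b\le j<c$. It follows that
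\[
N=M(f_1),\qquad N'=M(1+f_2),\qquad M''=M(f_1+f_2)
\]
are modules. Their diagrams arise from that of $M$ by moving across the curve the dots at $a,d$, the dots at $b,c$, and all four dots, respectively. Their precisions are $\nu-1$, $\nu-1$ and $\nu-2$. This proves (i).

We have $M(1)=tM\cong M$. Also $\min(1,f_1+f_2)=f_1$ and $\max(1,f_1+f_2)=1+f_2$. So $N$ and $N'$ are the sum and the intersection of $tM$ and $M''$, and there is an exact sequence
\[
0\to N'\to M\oplus M''\to N\to0 .
\]
By Lemma~\ref{count}(c), $\Ext^1(N,M\oplus M'')=0$. Now (ii) follows from Lemma~\ref{triangle}.
\end{proof}

\begin{proposition}\label{precise}
If $M$ has a tight diagram with precision $\nu\ge3r^4$, then $M$ is reachable.
\end{proposition}

\begin{proof}
One use of Lemma~\ref{push} pushes a dot down across $e$, and also adds a dot to the face above $e'$. We treat the inner faces level by level from the top. Suppose that a face has $p$ wires above it, and that all inner faces at higher levels contain a dot. We bring it a new dot from the top outer face by $p$ pushes along a vertical line. Each inner face on the way holds at least two dots when we push from it.

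There are $r^2-1$ inner faces, one beginning at each crossing. So at most $3r(r^2-1)(r-1)\le\nu-2$ pushes put $3r$ dots in each of them, and the precision is at least $3$ before every push. The two modules produced by a push have the same wires and dot counts, so the same schedule serves for both. All the modules obtained at the end are reachable by Proposition~\ref{full}. Going back with Lemma~\ref{push}(ii), we find that $M$ is reachable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The classification in (1) is Proposition~\ref{ranktwo}. By (F3), a cluster variable of rank $2$ is therefore the character of some $\Psi(W)$, and by Theorem~\ref{LY} it equals $W$. The same theorem shows that every $W\in\mathcal W$ occurs, so both numbers in (1) equal $|\mathcal W|=N_{k,n}$. Parts (2) and (3) follow from Propositions~\ref{rankfour} and~\ref{thin}, together with (F3).

For (4), Proposition~\ref{tight} gives $M$ a tight diagram. In the corresponding presentation, substitute $t^\nu$ for $t$. Each $D_p$ becomes $D_p^\nu$, and each $g_i$ becomes monomial modulo $t^\nu$. The result is a presentation of $\Phi_\nu M$. So $\Phi_\nu M$ has a tight diagram of precision $\nu$, in which every dot is repeated $\nu$ times. It is indecomposable by Proposition~\ref{tight}, and reachable by Proposition~\ref{precise}.
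\end{proof}

\begin{remark}
By part (4), the reachability conjecture for Grassmannians is equivalent to the following statement, which we leave open: if $M$ is rigid and indecomposable, and $\Phi_\nu M$ is reachable for all large $\nu$, then $M$ is reachable.
\end{remark}

\end{document}
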